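\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\ID}{\mathbb{D}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The norm of the Cauchy transform on the unit disk]
{A short computation of the norm of the Cauchy transform on the unit disk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B20; Secondary 30E20, 26D10}
\keywords{Cauchy transform, Dirichlet integral, Poincar\'e inequality, Bessel function}

\begin{abstract}
Let $\cP$ be the Cauchy transform on the unit disk that solves $f_{\bar z}=\varphi$ with purely imaginary boundary values. Kalaj, Melentijevi\'c and Zhu proved that its $L^2$ norm is the root $\alpha\approx1.086$ of $2J_0(2/\alpha)-\alpha J_1(2/\alpha)=0$. We give a short proof, based on Green's formula, Parseval's formula and one completion of a square. We also obtain their formula for the $L^p\to L^\infty$ norm, $p>2$, without hypergeometric functions.
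\end{abstract}

\maketitle

\section{Introduction}\label{sec-1}

Write $\ID$ for the open unit disk, $\IT$ for its boundary, and $\mathrm{d}A=\pi^{-1}\mathrm{d}x\,\mathrm{d}y$ for normalized area measure. The norm of the complex space $L^p=L^p(\ID,\mathrm{d}A)$ is denoted by $\|\cdot\|_p$. For a real-linear operator $T$ we put
$$\|T\|_{L^p\to L^s}=\sup\{\|T[\varphi]\|_s:\|\varphi\|_p=1\},\qquad \|T\|_p=\|T\|_{L^p\to L^p}.$$

The {\it Cauchy transform} studied here is the real-linear operator
\begin{equation}\label{def-P}
\cP[\varphi](z)=-\int_{\ID}\left(\frac{\varphi(w)}{w-z}+\frac{z\overline{\varphi(w)}}{1-\bar wz}\right)\mathrm{d}A(w),\qquad z\in\ID.
\end{equation}
It produces a solution of $f_{\bar z}=\varphi$ whose real part is zero on $\IT$ (cf.\ \cite[Page 151]{AIM}).

The first term of \eqref{def-P} alone has $L^2$ norm $2/j_0$, where $j_0\approx 2.405$ is the first positive zero of the Bessel function $J_0$. This is a theorem of Anderson and Hinkkanen \cite{AH}. For its relation to eigenvalues of the Laplacian, and for other domains, see \cite{AKL,K1,K2}. The norm of the full operator was found by Kalaj, Melentijevi\'c and Zhu, and our purpose is to give a simpler proof of their result.

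\begin{thm}[{\cite[Theorem 1.1]{KMZ}}]\label{thm-2}
Let $\alpha\approx1.086$ be the largest positive root of
\begin{equation}\label{eq-alpha}
2J_0\left(\frac2\alpha\right)-\alpha J_1\left(\frac2\alpha\right)=0.
\end{equation}
Then $\|\cP\|_2=\alpha$, and the norm is attained.
\end{thm}

The proof in \cite{KMZ} expands $\varphi$ in angular modes. Because of the conjugation in \eqref{def-P}, the images of the modes $d$ and $2-d$ need not be orthogonal. Boyd's sharp Hardy-type inequalities are used there to isolate the pair $\{0,2\}$. That pair is then treated by a compactness argument and Lagrange multipliers.

Our approach is to work with $f=\cP[\varphi]$ instead of $\varphi$. On $\IT$ this function is purely imaginary and has mean zero. The first property gives the equality, and the second gives the inequality, in
\begin{equation}\label{chain}
2\|\varphi\|_2=\|\nabla f\|_2\geq\kappa\|f\|_2.
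\end{equation}
Here $|\nabla f|^2=|f_x|^2+|f_y|^2$, and $\kappa=2/\alpha$ is the first positive zero of $J_1'$. Angular modes do not interact in the Dirichlet integral, so no cross terms have to be estimated. The argument also explains the constant: $\kappa^2$ is the first nonzero Neumann eigenvalue of $\ID$.

Each half of \eqref{chain} has a history. The equality comes from the classical device of integrating a Jacobian. It is equivalent to the fact that $\varphi\mapsto(\cP[\varphi])_z$ is an isometry (\cite[Page 151]{AIM}, reproved in \cite{KMZ}). The inequality is the sharp Poincar\'e inequality for functions with boundary mean zero. Such inequalities were studied by Nazarov and Repin \cite{NR}, and the case of a ball is contained in the work of Huang, Li, Li and Yao \cite{HLLY}. We prove it directly by Jacobi's classical method of completing a square with a positive solution of the Euler equation. A related passage from Hardy quotients to Rayleigh quotients, one mode at a time, is used by Kalaj \cite[Lemma 6]{K1} for the ordinary Cauchy transform on an annulus. The contribution of this note is the reduction of Theorem \ref{thm-2} to \eqref{chain}, which we have not seen elsewhere. None of the results just mentioned is assumed below.

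A reflection in $\IT$ also shortens the other norm computation in \cite{KMZ}.

\begin{thm}[{\cite[Theorem 1.2]{KMZ}}]\label{thm-inf}
If $2<p\leq\infty$ and $1/p+1/q=1$, then
$$\|\cP\|_{L^p\to L^\infty}=2\left(\frac{\Gamma(2-q)}{\Gamma^2(2-\frac q2)}\right)^{1/q}.$$
In particular, $\|\cP\|_\infty=8/\pi$.
\end{thm}

Section \ref{sec-2} contains two lemmas, one on $\cP$ and one on functions of a single variable. The theorems are proved, independently of each other, in Section \ref{sec-3}.

\section{Preliminaries}\label{sec-2}

We need only the {\it Bessel functions} of orders $\nu=0$ and $\nu=1$,
$$J_\nu(x)=\sum_{m=0}^\infty\frac{(-1)^m}{m!\,(m+\nu)!}\left(\frac x2\right)^{2m+\nu},$$
and two identities that can be read off from the series (cf.\ \cite[Chapter II]{W}):
\begin{equation}\label{bessel}
\big(xJ_\nu'(x)\big)'=\left(\frac{\nu^2}{x}-x\right)J_\nu(x),\qquad
J_0(x)=J_1'(x)+\frac{J_1(x)}{x}.
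\end{equation}
Let $\kappa\approx1.8412$ be the first positive zero of $J_1'$. By the second identity, the left side of \eqref{eq-alpha} equals $2J_1'(2/\alpha)$. Hence
$$\alpha=2/\kappa.$$
Since $J_1(0)=0$ and $J_1'(0)=1/2$, the function $J_1$ is positive and increasing on $(0,\kappa]$. The same identity therefore gives
\begin{equation}\label{positive}
J_0>0\quad\text{and}\quad J_1>0\qquad\text{on }(0,\kappa].
\end{equation}

\subsection{The boundary value problem solved by $\cP$}
Let $\varphi\in L^p$, $2<p\le\infty$, be extended by zero outside $\ID$, and set
\begin{equation}\label{def-F}
F(z)=\int_\ID\frac{\varphi(w)}{z-w}\dd A(w),\qquad z\in\mathbb C.
\end{equation}
Thus $F$ is the convolution of $\varphi$ with $1/(\pi z)$, the fundamental solution of $\partial/\partial\bar z$. We use the following standard properties (cf.\ \cite[Chapter 4]{AIM}). The function $F$ is continuous on $\mathbb C$ and satisfies $F_{\bar z}=\varphi$ as a distribution. It is holomorphic off the support of $\varphi$ and vanishes at $\infty$. It is smooth if $\varphi\in C_c^\infty(\ID)$.

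Let $\cA$ be the set of all $f\in C^\infty(\overline\ID)$ such that
\begin{equation}\label{bc}
\re f=0\ \text{ on }\IT\qquad\text{and}\qquad\int_0^{2\pi}f(e^{it})\dd t=0.
\end{equation}

\begin{lem}\label{lem-P}
The operator $\cP$ has the following properties.
\begin{enumerate}
\item[(a)] If $\varphi\in C_c^\infty(\ID)$, then $\cP[\varphi]\in\cA$ and $(\cP[\varphi])_{\bar z}=\varphi$.
\item[(b)] If $f\in\cA$, then $\cP[f_{\bar z}]=f$.
\item[(c)] $\cP$ is bounded on $L^2$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\varphi\in L^p$, $p>2$, definition \eqref{def-P} reads
\begin{equation}\label{reflect}
\cP[\varphi]=F-G,\qquad G(z)=\overline{F(1/\bar z)}.
\end{equation}
The function $G$ is holomorphic in $\ID$ and continuous on $\overline\ID$, and $G(0)=0$. So $\cP[\varphi]$ is continuous on $\overline\ID$ and $(\cP[\varphi])_{\bar z}=\varphi$. On $\IT$ we have $\cP[\varphi]=\overline G-G$, which is purely imaginary and has mean $\overline{G(0)}-G(0)=0$. Thus $\cP[\varphi]$ satisfies \eqref{bc}. If $\varphi\in C_c^\infty(\ID)$, then $F$ and $G$ are smooth near $\overline\ID$, and (a) follows.

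For (b), apply these observations to the bounded function $\varphi=f_{\bar z}$. The difference $f-\cP[f_{\bar z}]$ is holomorphic in $\ID$ by Weyl's lemma, is continuous on $\overline\ID$, and satisfies \eqref{bc}. The first condition in \eqref{bc} makes it constant, and the second makes it zero.

Finally, $|z-w|\le|1-\bar wz|$ for $z,w\in\ID$. Hence $|\cP[\varphi]|$ is dominated by the convolution of $|\varphi|$ with the integrable function $2|z|^{-1}\chi_{\{|z|<2\}}$, and Young's inequality gives (c).
\end{proof}

\subsection{An inequality on the unit interval}

\begin{lem}\label{lem-1d}
Let $g\in C^1[0,1]$ be complex-valued. Suppose that either $\nu=0$ and $g(1)=0$, or $\nu=1$ and $g(0)=0$. Then
\begin{equation}\label{ineq-1d}
\int_0^1\left(|g'|^2+\Big(\frac{\nu^2}{r^2}-\kappa^2\Big)|g|^2\right)r\dd r\ge0.
\end{equation}
Equality holds if $\nu=1$ and $g$ is a constant multiple of $J_1(\kappa r)$.
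\end{lem}

\begin{proof}
Put $h(r)=J_\nu(\kappa r)$ and $\psi=rh'/h$. By \eqref{positive} and the power series, $\psi$ is smooth on $[0,1]$ with $\psi(0)=\nu$. The first identity in \eqref{bessel} gives $\psi'+\psi^2/r=\nu^2/r-\kappa^2r$. Expanding the right side below, we therefore find
$$\left(|g'|^2+\Big(\frac{\nu^2}{r^2}-\kappa^2\Big)|g|^2\right)r
=r\left|g'-\frac{h'}{h}\,g\right|^2+\big(\psi|g|^2\big)',\qquad 0<r\le1.$$
The function $\psi|g|^2$ vanishes at both endpoints. Indeed, $\psi(0)=g(1)=0$ when $\nu=0$, while $g(0)=\psi(1)=0$ when $\nu=1$, because $J_1'(\kappa)=0$. Integration now gives both assertions.
\end{proof}

\section{Proofs of Theorems \ref{thm-2} and \ref{thm-inf}}\label{sec-3}

\subsection*{Proof of Theorem \ref{thm-2}}
We establish the two halves of \eqref{chain} for $f\in\cA$, and then return to $\cP$.

\medskip\noindent{\bf Step 1. The identity $2\|f_{\bar z}\|_2=\|\nabla f\|_2$.}
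Write $f=u+iv$. Then
$$4|f_{\bar z}|^2=(u_x-v_y)^2+(u_y+v_x)^2=|\nabla f|^2-2(u_xv_y-u_yv_x).$$
Since $u=0$ on $\IT$, Green's formula gives
$$\int_\ID(u_xv_y-u_yv_x)\dd x\dd y=\int_\IT u\dd v=0,$$
and the identity follows.

\medskip\noindent{\bf Step 2. The inequality $\|\nabla f\|_2\ge\kappa\|f\|_2$.}
Let
$$f_n(r)=\frac1{2\pi}\int_0^{2\pi}f(re^{it})e^{-int}\dd t,\qquad n\in\mathbb Z.$$
These functions are smooth on $[0,1]$. As $|\nabla f|^2=|f_r|^2+r^{-2}|f_t|^2$, Parseval's formula yields
\begin{equation}\label{parseval}
\|\nabla f\|_2^2-\kappa^2\|f\|_2^2
=2\sum_{n\in\mathbb Z}\int_0^1\left(|f_n'|^2+\Big(\frac{n^2}{r^2}-\kappa^2\Big)|f_n|^2\right)r\dd r.
\end{equation}
By \eqref{bc} we have $f_0(1)=0$, so the term $n=0$ is nonnegative by Lemma \ref{lem-1d} with $\nu=0$. For $n\ne0$ we have $f_n(0)=0$ and $n^2\ge1$, so the other terms are nonnegative by the same lemma with $\nu=1$.

\medskip\noindent{\bf Step 3. The value of $\|\cP\|_2$.}
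Steps 1 and 2 and Lemma \ref{lem-P}(a) show that
$$\|\cP[\varphi]\|_2\le\frac2\kappa\|\varphi\|_2$$
for $\varphi\in C_c^\infty(\ID)$. By density and Lemma \ref{lem-P}(c), this holds for all $\varphi\in L^2$.

To see that equality occurs, take
$$f(re^{it})=iJ_1(\kappa r)\sin t.$$
This nonzero function is $iy$ times an everywhere convergent power series in $x^2+y^2$, and it satisfies \eqref{bc}. Hence $f\in\cA$. Its only nonzero Fourier coefficients are $f_{\pm1}(r)=\pm\frac12J_1(\kappa r)$, so \eqref{parseval} vanishes by the equality case of Lemma \ref{lem-1d}. For $\varphi=f_{\bar z}$, Lemma \ref{lem-P}(b) and Step 1 now give
$$\|\cP[\varphi]\|_2=\|f\|_2=\frac1\kappa\|\nabla f\|_2=\frac2\kappa\|\varphi\|_2.$$
Therefore $\|\cP\|_2=2/\kappa=\alpha$.\qed

\begin{rem}
The extremal function in Step 3 is
$$f_{\bar z}=-\frac\kappa4\big(J_0(\kappa r)+J_2(\kappa r)e^{2it}\big),$$
a real multiple of the one found in \cite{KMZ}. Its two coupled modes arise by differentiating a single Neumann eigenfunction.
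\end{rem}

\subsection*{Proof of Theorem \ref{thm-inf}}
The use of H\"older's inequality and the extremal function are taken from \cite{KMZ}. The simplification lies in the proof of the Claim, which is obtained there from hypergeometric series.

Since $1\le q<2$, the function
$$U(s)=\int_\ID\frac{\mathrm{d}A(w)}{|s-w|^q},\qquad s\ge0,$$
is finite and continuous. By H\"older's inequality and rotation, the function \eqref{def-F} satisfies $|F(z)|\le U(|z|)^{1/q}\|\varphi\|_p$. For $0<r=|z|<1$, formula \eqref{reflect} and the concavity of $x^{1/q}$ then give
\begin{equation}\label{holder}
|\cP[\varphi](z)|\le2\left(\frac{U(r)+U(1/r)}2\right)^{1/q}\|\varphi\|_p.
\end{equation}

\medskip\noindent{\bf Claim.} {\it The function $U(r)+U(1/r)$ is nondecreasing on $(0,1]$.}

\medskip
For $|y|<1$, put $a=\sqrt{1-y^2}$ and $\zeta=a+iy\in\IT$. Slicing the disk horizontally, we get
$$U(s)=\frac1\pi\int_{-1}^1\int_{s-a}^{s+a}(x^2+y^2)^{-q/2}\dd x\dd y.$$
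For $s\neq1$ we may differentiate under the outer integral, because $|s\pm\zeta|\ge|s-1|$. Since $|s+\zeta|\ge|s-\zeta|$, this gives
$$U'(s)=\frac1\pi\int_{-1}^1\big(|s+\zeta|^{-q}-|s-\zeta|^{-q}\big)\dd y\le0.$$
Now $|1/r\pm\zeta|=|r\pm\zeta|/r$, so $U'(1/r)=r^qU'(r)$. Consequently
$$\frac{\mathrm d}{\mathrm dr}\big(U(r)+U(1/r)\big)=(1-r^{q-2})\,U'(r)\ge0,\qquad0<r<1,$$
which proves the Claim.

By \eqref{holder} and the Claim, $\|\cP\|_{L^p\to L^\infty}\le2U(1)^{1/q}$. For the reverse inequality, let $\varphi(w)=i(1-w)|1-w|^{-q}$. Then $\|\varphi\|_p=U(1)^{1/p}$ and $F(1)=iU(1)$. By \eqref{reflect}, $\cP[\varphi]$ is continuous on $\overline\ID$ and takes the value $2iU(1)$ at $z=1$. Hence $\|\cP\|_{L^p\to L^\infty}=2U(1)^{1/q}$.

Finally, polar coordinates centered at $1$, the beta integral and the duplication formula give
$$U(1)=\frac1{\pi(2-q)}\int_{-\pi/2}^{\pi/2}(2\cos t)^{2-q}\dd t=\frac{\Gamma(2-q)}{\Gamma^2(2-\frac q2)}.$$
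For $q=1$ this equals $4/\pi$.\qed

\end{document}
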